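\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage[a4paper, top=3cm, bottom=3cm, left=3cm, right=3cm]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{maincor}{Main Corollary}

\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}

\newcommand{\id}{\mathrm{id}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\title{A short proof that Coxeter groups are biautomatic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
We give a short proof of the theorem of Osajda and Przytycki that Coxeter groups are biautomatic. It uses only the exchange condition, the existence of meets in the weak order, and the theorem of Brink and Howlett that there are finitely many cone types.
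\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Coxeter groups are the abstract form of groups generated by reflections, and much of their geometry can be read off from their reduced words. A biautomatic structure on a group, in the sense of \cite{ECH}, is a choice of paths between its elements that is recognised by a finite state automaton and changes little when either endpoint is moved. Whether all Coxeter groups have such a structure was an open question for three decades, until Osajda and Przytycki \cite{OP} answered it. Our purpose is to give a simpler proof of their theorem.

\begin{mainthm}
Let $(W,S)$ be a Coxeter system with $S$ finite. Then $W$ is biautomatic. The language can be chosen to consist of reduced words over $S$ and to be invariant under the automorphisms of $W$ that preserve $S$.
\end{mainthm}

Automaticity goes back to Davis--Shapiro \cite{DS} and Brink--Howlett \cite{BH}; for the cases of biautomaticity known before 2022, see the introduction of \cite{OP}. All the proofs of the general case that we know start from the Parallel Wall Theorem of \cite{BH} and add substantial further structure. In \cite{OP}, the `voracious projection' is shown to exist by a path modification argument. This rests on a property of walls called bipodality, proved by passing to reflection subgroups of rank~$3$ and analysing cases. The projection is then bounded using the CAT(0) metric on the Davis complex. Kristof-Tessier and Przytycki \cite{KP} turned this proof into a general criterion, with bipodality as a hypothesis. Dos Santos \cite{Dos}, following an observation of Hohlweg and Parkinson, showed that each finite Garside shadow gives a biautomatic structure. This route needs the existence of a finite Garside shadow \cite{DH,PrY}, results on cone types from \cite{PaY}, and Fu's extension \cite{Fu} of the Parallel Wall Theorem.

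We show that the Brink--Howlett theorem and two textbook facts are enough. We split off from $g\in W$ its shortest suffix with the same cone type as $g$, and repeat with what is left. The key point is that this suffix depends only on the cone type. That statement is due to Parkinson and Yau \cite[Thm~1]{PaY}, who obtained it from their theory of regular partitions. Przytycki and Yau \cite[Thm~1.3]{PrY} reproved it by path modification. In Section~\ref{sec:well} we prove it in a few lines, by taking greatest common suffixes twice. We then deduce biautomaticity directly, by comparing lengths. Bipodality, reflection subgroups, CAT(0) geometry, closure under joins and Fu's theorem all drop out.

The language itself is not new: it is the one that \cite{Dos} attaches to the smallest Garside shadow. The interleaving of two paths and the division into two cases in Section~\ref{sec:fellow} come from \cite[\S5]{OP}. The automaton of Section~\ref{sec:regularity} is that of \cite[\S5]{Dos}, and is modelled on the greedy normal forms of Garside theory. Our contribution is the argument of Section~\ref{sec:well}, and the observation that its conclusion, with the exchange condition, replaces all the tools listed above. No result of these papers is used in the proof of the Main Theorem.

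The last sentence of the Main Theorem records the properties from which Osajda and Przytycki obtain the following, by means of \cite[Thm~6.7]{Sw}. Their deduction applies to our language without change.

\begin{maincor}
A group acting properly and cocompactly on the Davis realisation of a building is biautomatic.
\end{maincor}

\noindent\textbf{Organisation.}
Section~\ref{sec:prelim} lists the three facts that we quote, and defines the tail of an element and the language $\LL$. We show that tails exist in Section~\ref{sec:well}, and we bound them in Section~\ref{sec:bound}. The two fellow traveller conditions are checked in Section~\ref{sec:fellow}, and regularity in Section~\ref{sec:regularity}.

\section{Preliminaries}
\label{sec:prelim}

Throughout, $(W,S)$ is a Coxeter system with $S$ finite, $\ell$ is the word length, and $d(g,h)=\ell(g^{-1}h)$. For $g\in W$ and $s\in S$, both $\ell(gs)$ and $\ell(sg)$ differ from $\ell(g)$ by exactly~$1$. For a word $v\in S^*$ and $i\geq 0$, we write $v(i)$ for the element of $W$ represented by the first $i$ letters of $v$, or by all of $v$ if it has fewer than $i$ letters.

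To prove that $W$ is \emph{biautomatic}, we need a regular language $\LL\subseteq S^*$ (see Section~\ref{sec:regularity}) and constants $K,K'$ with the following properties.
\begin{enumerate}[(i)]
\item The set of words in $\LL$ representing any given $g\in W$ is nonempty and finite.
\item If $v,v'\in\LL$ represent $g$ and $gs$, where $s\in S$, then $d\big(v(i),v'(i)\big)\leq K$ for all~$i$.
\item If $v,v'\in\LL$ represent $g$ and $sg$, where $s\in S$, then $d\big(sv(i),v'(i)\big)\leq K'$ for all~$i$.
\end{enumerate}
This is the definition used in \cite[\S2]{OP}, together with the finiteness in (i) that makes it agree with the original one in \cite{ECH}.

A product $g_1\cdot\ldots\cdot g_n$ of elements of $W$ is \emph{reduced} if its length is $\ell(g_1)+\dots+\ell(g_n)$. By the triangle inequality, $f\cdot g\cdot h$ is reduced if and only if $f\cdot g$ and $fg\cdot h$ are reduced, and also if and only if $g\cdot h$ and $f\cdot gh$ are reduced. We use this without further mention. If $g=x\cdot y$ is reduced, then $x$ is a \emph{prefix} of $g$, written $x\preceq g$, and $y$ is a \emph{suffix} of $g$. Both relations are partial orders, the right and the left weak order. The \emph{cone type} of $g$ is
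$$T(g)=\{h\in W : g\cdot h \text{ is reduced}\}.$$
In particular, $s\in S$ is a suffix of $g$ if and only if $s\notin T(g)$.

\begin{lemma}
\label{lem:cone}
\leavevmode
\begin{enumerate}[(a)]
\item If $x$ is a suffix of $g$, then $T(g)\subseteq T(x)$.
\item If $T(g)=T(g')$ and $w\in T(g)$, then $T(gw)=T(g'w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), if $g=f\cdot x$ is reduced and $h\in T(g)$, then $f\cdot x\cdot h$ is reduced, and hence so is $x\cdot h$. For (b), both sets consist of those $h\in T(w)$ for which $wh\in T(g)$.
\end{proof}

We quote three facts.

\smallskip
\noindent\textbf{Exchange condition} \cite[Thm~1.5.1]{BB}. \emph{If $s\in S$ and $\ell(sg)<\ell(g)$, then from any reduced word for $g$ one can delete a letter to obtain a reduced word for $sg$.}

\smallskip
\noindent\textbf{Meets} \cite[Thm~3.2.1]{BB}. \emph{Every nonempty $Q\subseteq W$ has a greatest common suffix, that is, a common suffix of the elements of $Q$ of which every common suffix is a suffix.}

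\smallskip
\noindent\textbf{Finiteness} \cite{BH}. \emph{There are only finitely many cone types in $W$.}

\smallskip
The last fact is the standard consequence of the Parallel Wall Theorem \cite[Thm~2.8]{BH}. Namely, a deterministic finite automaton recognises the reduced words \cite[\S4.8]{BB}, and elements whose reduced words lead to the same state have the same cone type.

The following theorem of Parkinson and Yau is proved in Section~\ref{sec:well}.

\begin{theorem}
\label{thm:well}
Let $Q$ be the set of all the elements of $W$ with a given cone type $T$. Then the greatest common suffix of $Q$ belongs to $Q$.
\end{theorem}

For $g\in Q$, we call this greatest common suffix the \emph{tail} $m(g)$ of $g$, and we call $p(g)=g\,m(g)^{-1}$ the \emph{projection} of $g$. Thus
\begin{itemize}
\item the product $g=p(g)\cdot m(g)$ is reduced,
\item $T(m(g))=T(g)$, and
\item $m(g)$ depends only on $T(g)$, and is a suffix of every element with that cone type.
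\end{itemize}
If $g\neq\id$, then $g^{-1}\notin T(g)$, so $T(g)\neq T(\id)=W$. Hence $m(g)\neq\id$ and $\ell(p(g))<\ell(g)$.

We define sets of words $\LL_g$ by induction on $\ell(g)$. The only word in $\LL_{\id}$ is the empty one. For $g\neq\id$, the set $\LL_g$ consists of the words in $\LL_{p(g)}$ followed by a reduced word for $m(g)$. Let $\LL=\bigcup_{g\in W}\LL_g$.

Each $\LL_g$ is a nonempty set of reduced words for $g$, so (i) holds. The path of any $v\in\LL_g$ passes through all the iterated projections of $g$, that is, $v(j)=p^k(g)$ for $j=\ell(p^k(g))$. Since the construction refers only to $\ell$, the language $\LL$ is invariant under the automorphisms of $W$ preserving $S$. For the Main Theorem, it remains to prove Theorem~\ref{thm:well}, conditions (ii) and (iii), and regularity.

\section{Tails are well defined}
\label{sec:well}

\begin{proof}[Proof of Theorem~\ref{thm:well}]
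Let $m$ be the greatest common suffix of $Q$. By Lemma~\ref{lem:cone}(a), we have $T\subseteq T(m)$. Suppose that $T(m)\setminus T$ is nonempty, and let $w$ be a shortest element in it. Since $w\neq\id$, we can write $w$ as a reduced product $y\cdot s$ with $s\in S$. Then $y\in T(m)$, and so $y\in T$ by minimality.

For each $g\in Q$, the product $g\cdot y$ is reduced while $g\cdot y\cdot s$ is not. Hence both $y$ and $s$ are suffixes of $gy$. They are therefore both suffixes of the greatest common suffix $z$ of the set $Qy$. Write $z$ as a reduced product $x\cdot y$.

For each $g\in Q$, we now have a reduced product $gy=f\cdot x\cdot y$ for some $f\in W$, so $x$ is a suffix of $g$. Thus $x$ is a suffix of $m$, and Lemma~\ref{lem:cone}(a) gives $w\in T(x)$. This means that $x\cdot y\cdot s$ is reduced, which is impossible since $s$ is a suffix of $z=xy$.
\end{proof}

\section{Bounding the tails}
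\label{sec:bound}

Since there are finitely many cone types, the set $M=\{m(g):g\in W\}$ is finite. Let $C$ be the maximal length of its elements, so that
$$d\big(p(g),g\big)\leq C\quad\text{for all } g\in W.$$
The same constant controls the effect of multiplying by a generator on the left.

\begin{lemma}
\label{lem:bound}
Let $s\in S$ and $g\in W$. Suppose that $s\cdot g$ is reduced and $T(sg)\neq T(g)$. Then $d(h,sh)\leq 2C$ for every $h\preceq g$.
\end{lemma}

\begin{proof}
Write $g$ as a reduced product $h\cdot w$. Then $s\cdot h\cdot w$ is reduced, so $T(sh)\neq T(h)$ by Lemma~\ref{lem:cone}(b). Consider a reduced word for $p(sh)$ followed by a reduced word for $m(sh)$. By the exchange condition, deleting one of its letters gives a reduced word for $h$.

If this letter lies in the first part, then $m(sh)$ is a suffix of $h$, which in turn is a suffix of $sh$. Lemma~\ref{lem:cone}(a) then gives $T(sh)\subseteq T(h)\subseteq T(m(sh))=T(sh)$, a contradiction. Hence the letter lies in the second part, and both $h$ and $sh$ are at distance $\leq C$ from $p(sh)$.
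\end{proof}

\section{Fellow traveller property}
\label{sec:fellow}

\begin{lemma}
\label{lem:monotone}
\leavevmode
\begin{enumerate}[(a)]
\item If $s\in S$ is a suffix of $g$, then $p(g)\preceq gs$.
\item If $g'\preceq g$, then $p(g')\preceq p(g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $s\notin T(g)=T(m(g))$, so $s$ is a suffix of $m(g)$. Thus the product $g=p(g)\cdot (m(g)s)\cdot s$ is reduced.

(b) Write $g$ as a reduced product $p(g')\cdot m(g')\cdot w$. By Lemma~\ref{lem:cone}(b), the element $m(g')w$ has the same cone type as $g'w=g$, so it has $m(g)$ as a suffix. Thus $g=p(g')\cdot x\cdot m(g)$ is reduced for some $x\in W$, and so is $p(g)=p(g')\cdot x$.
\end{proof}

\begin{cor}
\label{cor:right}
The language $\LL$ satisfies condition (ii) with $K=3C$.
\end{cor}

\begin{proof}
Let $v\in\LL_g$ and $v'\in\LL_{g'}$, where $g'=gs$. By symmetry we can assume $\ell(g')<\ell(g)$. Then $p(g)\preceq g'\preceq g$ by Lemma~\ref{lem:monotone}(a), and Lemma~\ref{lem:monotone}(b) gives
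$$p^{k+1}(g)\preceq p^k(g')\preceq p^k(g)\quad\text{for all }k\geq 0.$$
It suffices to consider $i\leq\ell(g)$. Choose $k$ so that $i$ lies in the interval from $\ell(p^{k+1}(g))$ to $\ell(p^k(g))$. This interval has length $\leq C$, and it also contains $\ell(p^k(g'))$. Since $v$ passes through $p^k(g)$ and $v'$ passes through $p^k(g')$, consecutive terms of the sequence $v(i),\ p^k(g),\ p^k(g'),\ v'(i)$ are at distance $\leq C$.
\end{proof}

\begin{lemma}
\label{lem:left}
The language $\LL$ satisfies condition (iii) with $K'=6C^2+2C$.
\end{lemma}

\begin{proof}
Let $v\in\LL_g$ and $v'\in\LL_{sg}$. By symmetry we can assume that $s\cdot g$ is reduced. We induct on $\ell(g)$.

Suppose first that $T(sg)\neq T(g)$, which includes the case $g=\id$. By Lemma~\ref{lem:bound}, we have $d\big(sv(i),v(i)\big)\leq 2C$ and $d(g,sg)\leq 2C$. Applying Corollary~\ref{cor:right} to each edge of a geodesic from $g$ to $sg$, we obtain $d\big(v(i),v'(i)\big)\leq 6C^2$. Hence $d\big(sv(i),v'(i)\big)\leq K'$.

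Suppose now that $T(sg)=T(g)$. Then $m(sg)=m(g)$, and so $p(sg)$ is the reduced product $s\cdot p(g)$. Thus $v$ and $v'$ begin with words in $\LL_{p(g)}$ and $\LL_{sp(g)}$. For $i\leq\ell(p(g))$, the required bound is the inductive hypothesis for $p(g)$. For $i>\ell(p(g))$, both $sv(i)$ and $v'(i)$ are at distance $\leq C$ from $sg$.
\end{proof}

\section{Regularity}
\label{sec:regularity}

Consider a finite directed graph with a start vertex, in which each edge is labelled by a finite set of nonempty words over $S$. It \emph{accepts} $u_1\cdots u_n$, where $n\geq 0$, if there is a directed path $e_1\cdots e_n$ from the start vertex with each $u_j$ in the label of $e_j$. The accepted words form a regular language, since replacing each edge by one path for each word in its label gives an ordinary nondeterministic finite state automaton, whose accept states are the original vertices.

\begin{prop}
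\label{prop:regular}
The language $\LL$ is regular.
\end{prop}

\begin{defin}
Let $\Gamma$ be the graph with vertex set $M$ and start vertex $\id$, which has an edge from $a$ to $b$ whenever $b\neq\id$ and $m(ab)=b$. This edge is labelled by the set of reduced words for $b$.
\end{defin}

\begin{proof}[Proof of Proposition~\ref{prop:regular}]
Given $b_1,\dots,b_n\in M\setminus\{\id\}$, put $b_0=g_0=\id$ and $g_j=b_1\cdots b_j$. Concatenations of reduced words for $b_1,\dots,b_n$ make up
\begin{itemize}
\item the language $\LL$, if we require $m(g_j)=b_j$ for $j=1,\dots,n$, and
\item the language accepted by $\Gamma$, if we require $m(b_{j-1}b_j)=b_j$ for $j=1,\dots,n$.
\end{itemize}
We show by induction on $j$ that these requirements are equivalent. Assume $m(g_{j-1})=b_{j-1}$, so that $g_{j-1}$ and $b_{j-1}$ have the same cone type $T$. The tail of an element is its suffix, so each of the equalities $m(g_{j-1}b_j)=b_j$ and $m(b_{j-1}b_j)=b_j$ forces $b_j\in T$. In that case $g_{j-1}b_j$ and $b_{j-1}b_j$ have the same cone type by Lemma~\ref{lem:cone}(b), and hence the same tail. Thus each equality implies the other, and $\Gamma$ accepts exactly $\LL$.
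\end{proof}

Together with Corollary~\ref{cor:right} and Lemma~\ref{lem:left}, this proves the Main Theorem.

\end{document}
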